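\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sn}{\mathfrak{S}_{n}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Hilb}{\mathrm{Hilb}^{n}(\mathbb{C}^{2})}

\title{A short proof of Hikita's theorem on the Hilbert scheme of points in the affine plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Hikita's isomorphism between the cohomology ring of $\Hilb$ and the ring of functions on the $\mathbb{G}_{m}$-fixed point scheme of $S^{n}\C^{2}$. Each ring carries a generating function, and the two satisfy the same first order differential equations. Together with an evaluation at roots of unity, this yields the isomorphism and explicit formulas for it in both directions.
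\end{abstract}

\section{Introduction}

In \cite{H}, Hikita observed that the presentation of the cohomology of Springer fibers due to De Concini--Procesi \cite{DP} and Tanisaki \cite{T} can be read as a statement about fixed point schemes and symplectic duality \cite{BLPW}. His main theorem is the corresponding statement for the Hilbert scheme $\Hilb$ of $n$ points in the plane. Our aim is to derive it from three short computations.

We begin with the statement. The symmetric product $S^{n}\C^{2}$ is the spectrum of
$$A=\C[x_{1},\ldots,x_{n},y_{1},\ldots,y_{n}]^{\Sn}.$$
We grade $A$ by $\deg x_{i}=\deg y_{i}=1$. Let $\T=\mathbb{G}_{m}$ act on $\C^{2}$ by $t\cdot(x,y)=(t^{-1}x,ty)$, so that $x_{i}$ has weight $1$ and $y_{i}$ has weight $-1$. The fixed point scheme $(S^{n}\C^{2})^{\T}$, in the sense of \cite{F}, is cut out by the homogeneous ideal $I\subset A$ generated by all weight vectors of nonzero weight. We write
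$$B=A/I=\C[(S^{n}\C^{2})^{\T}].$$

\begin{thm}[\cite{H}]\label{main}
For every $n\geq1$, the graded algebras $H^{\ast}(\Hilb,\C)$ and $\C[(S^{n}\C^{2})^{\T}]$ are isomorphic.
\end{thm}

Several proofs are known. Hikita starts from the theorem of Lehn--Sorger \cite{LS} and Vasserot \cite{V}, which identifies the cohomology ring with the associated graded algebra $\cZ$ of the center of $\C[\Sn]$. He computes structure constants for $B$ through a chain of inductions and multinomial identities, finds a basis of $B$ by a further induction, and compares with $\cZ$. Krylov and Shlykov \cite{KS} prove an equivariant version, for all Gieseker varieties, by deforming $A$ to the center of a rational Cherednik algebra. They need a separate flatness argument, which follows Hatano \cite{Ha}. Far more general statements are obtained by Coulomb branch methods in the preprints \cite{DKK} and \cite{O}. The closest recent work is that of Thibon \cite[Section 12]{Th}, who gives another proof relying only on \cite{LS}. He identifies $B$ with a quotient of the graded Farahat--Higman algebra, an algebra which he studies through Macdonald's Lagrange basis.

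We too take $H^{\ast}(\Hilb,\C)\cong\cZ$ as our starting point, and it is the only result that we quote. Let $q_{1},q_{2},\ldots$ be indeterminates. For $\sigma\in\Sn$, let $q_{\sigma}$ be the monomial with one factor $q_{m}$ for each cycle of $\sigma$ of length $m$. The isomorphism $\cZ\to B$ is obtained by matching coefficients in
$$\sum_{\sigma\in\Sn}\sigma\,q_{\sigma}\ \longmapsto\ \prod_{i=1}^{n}\left(q_{1}+q_{2}x_{i}+q_{3}x_{i}^{2}+\cdots-y_{i}\right)\mod I.$$
We show that one derivation $D_{k}$ in the variables $q_{m}$ multiplies the left side by the sum of all $(k+1)$-cycles, and the right side by $\sum_{i}x_{i}^{k}y_{i}^{k}$. This gives surjectivity and multiplicativity together. Injectivity follows by placing the points $(x_{i},y_{i})$ on orbits of groups of roots of unity. The argument needs no structure constants for $B$, no separate bound on $\dim B$, no deformation, and no theory of the Farahat--Higman algebra.

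Let us indicate what is borrowed. The basis of $B$ that appears, and the plan of comparing cycles with power sums, are Hikita's. Lemma \ref{cut} is known: it is a transposed form of \cite[Lemma 2.2]{H}, and $D_{k}$ is, up to normalization, adjoint to an operator of Lehn \cite{L}. For $k=1$ it is the cutting half of Goulden's operator \cite{G}. The residue in Lemma \ref{ode} is the one used in the standard proof of Lagrange inversion, whose relevance to $\cZ$ was discovered by Macdonald \cite[I.7, Examples 24--25]{M}. Specializing symmetric polynomials along roots of unity is also a familiar device, see for example \cite{FJMMT}. The contribution of this paper is the differential equation of Lemma \ref{ode} and the dual basis of Lemma \ref{indep}. We have not met these elsewhere, but we have seen only the opening paragraphs of \cite[Section 12]{Th} and cannot exclude some overlap with the rest of that section.

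\section{The Hilbert scheme and the symmetric product}

\subsection{The class algebra of Lehn--Sorger and Vasserot}

Permutations are composed from right to left. Let $\ell(\sigma)$ be the number of cycles of $\sigma\in\Sn$, fixed points included, and put $\deg\sigma=2(n-\ell(\sigma))$. This degree is subadditive, and the associated graded product on $\C[\Sn]$ is
$$\sigma\cup\tau=\begin{cases}\sigma\tau&\text{if }\deg(\sigma\tau)=\deg\sigma+\deg\tau,\\ 0&\text{otherwise.}\end{cases}$$
For a partition $\lambda\vdash n$ with $\ell(\lambda)$ parts, let $\chi_{\lambda}$ be the sum of the permutations of cycle type $\lambda$. It has degree $2(n-\ell(\lambda))$. The $\chi_{\lambda}$ form a basis of a commutative graded algebra $(\cZ,\cup)$ with unit $\chi_{(1^{n})}$.

\begin{thm}[\cite{LS}, \cite{V}]\label{LSV}
As a graded algebra, $H^{\ast}(\Hilb,\C)$ is isomorphic to $(\cZ,\cup)$.
\end{thm}

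Put $R=\C[q_{1},q_{2},\ldots]$ and $Q=Q(x)=\sum_{m\geq1}q_{m}x^{m}$. We write $Q'=dQ/dx$, and $[x^{m}]$ for the coefficient of $x^{m}$. For $k\geq1$, define a derivation $D_{k}$ of $R$ by
\begin{equation}\label{Dk}
D_{k}Q=xQ^{k}Q',\qquad\text{that is,}\qquad D_{k}q_{m}=\frac{m}{k+1}[x^{m}]Q^{k+1}.
\end{equation}
It acts coefficientwise on series and tensors with coefficients in $R$. With $q_{\lambda}=\prod_{j}q_{\lambda_{j}}$, we set
$$Z=\sum_{\sigma\in\Sn}\sigma\,q_{\sigma}=\sum_{\lambda\vdash n}\chi_{\lambda}q_{\lambda}\in\cZ\otimes R.$$
Let $c_{k}\in\cZ$ be the sum of all $(k+1)$-cycles, which is $0$ for $k\geq n$.

\begin{lem}\label{cut}
For $k\geq1$, we have $D_{k}Z=c_{k}\cup Z$.
\end{lem}

\begin{proof}
The coefficient of $\sigma$ in $c_{k}\cup Z$ is $\sum_{\gamma}q_{\gamma^{-1}\sigma}$, summed over the $(k+1)$-cycles $\gamma$ with $\ell(\gamma^{-1}\sigma)=\ell(\sigma)+k$. We determine these cycles.

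Let $S$ be the support of a $(k+1)$-cycle $\gamma$. For $\tau\in\Sn$, let $\tau_{S}$ be the permutation of $S$ obtained by erasing all other letters from the cycles of $\tau$. The permutations $\sigma$ and $\gamma^{-1}\sigma$ have the same cycles disjoint from $S$, and $(\gamma^{-1}\sigma)_{S}=\gamma_{S}^{-1}\sigma_{S}$. So the condition on $\gamma$ reads $\ell(\gamma_{S}^{-1}\sigma_{S})=\ell(\sigma_{S})+k$. A permutation of $S$ has between $1$ and $k+1$ cycles, so this holds exactly when $\gamma_{S}=\sigma_{S}$. The admissible $\gamma$ therefore correspond to the $(k+1)$-element subsets $S$ of a single cycle of $\sigma$, and $\gamma^{-1}\sigma$ is obtained by cutting that cycle into the $k+1$ arcs beginning at the points of $S$.

In a cycle of length $m$, choosing $S$ with one marked point amounts to choosing a point of the cycle and an ordered list of $k+1$ positive arc lengths with sum $m$. Hence summing over all cuts of this cycle replaces its factor $q_{m}$ in $q_{\sigma}$ by $\frac{m}{k+1}[x^{m}]Q^{k+1}=D_{k}q_{m}$. By the Leibniz rule, the total over the cycles of $\sigma$ is $D_{k}q_{\sigma}$.
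\end{proof}

\subsection{Multisymmetric polynomials}

For $a,b\geq0$, put $p_{a,b}=\sum_{i}x_{i}^{a}y_{i}^{b}\in A$. This element has weight $a-b$. Let $p_{k}\in B$ be the class of $p_{k,k}$. The following fact is classical, see \cite[Chapter II]{W}.

\begin{lem}\label{gen}
The $p_{a,b}$ generate the algebra $A$. Consequently, the $p_{a,b}$ with $a\neq b$ generate the ideal $I$, and the $p_{k}$ with $k\geq1$ generate the algebra $B$.
\end{lem}

\begin{proof}
Symmetric tensors are spanned by pure powers, so $A$ is spanned by the products $\prod_{i}h(x_{i},y_{i})$ with $h\in\C[x,y]$. By Newton's identities, such a product is a polynomial in the sums $\sum_{i}h(x_{i},y_{i})^{r}$, which are linear combinations of the $p_{a,b}$. For the second assertion, note that a monomial in the $p_{a,b}$ of nonzero weight has a factor with $a\neq b$.
\end{proof}

Now set
$$f(x,y)=\frac{Q(x)}{x}-y,\qquad F=\prod_{i=1}^{n}f(x_{i},y_{i})=\sum_{\lambda}F_{\lambda}q_{\lambda},$$
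where $\lambda$ runs over the partitions, of any size $|\lambda|$, with at most $n$ parts. The coefficient $F_{\lambda}\in A$ is homogeneous of degree $|\lambda|-\ell(\lambda)$ in the $x_{i}$ and of degree $n-\ell(\lambda)$ in the $y_{i}$, so it has weight $|\lambda|-n$. Thus $F$ reduces modulo $I$ to a finite sum
$$\bar{F}=\sum_{\lambda\vdash n}\bar{F}_{\lambda}q_{\lambda}\in B\otimes R,\qquad\deg\bar{F}_{\lambda}=2(n-\ell(\lambda)),\qquad\bar{F}_{(1^{n})}=1.$$

\begin{lem}\label{ode}
For $k\geq1$, we have $D_{k}\bar{F}=p_{k}\bar{F}$.
\end{lem}

\begin{proof}
We compute with formal power series over $R[q_{1}^{-1}]$, where $Q/x$ and $f$ are invertible. By (\ref{Dk}),
$$\frac{D_{k}f}{f}=\frac{Q^{k}Q'}{Q/x-y}=\sum_{b\geq0}x^{b+1}Q^{k-b-1}Q'\,y^{b}=:\sum_{a,b\geq0}r_{a,b}\,x^{a}y^{b}.$$
The diagonal coefficient $r_{b,b}$ is the residue $[x^{-1}]\,Q^{k-b-1}Q'$. For $b\neq k$ it vanishes, because $Q^{k-b-1}Q'$ is the derivative of the Laurent series $Q^{k-b}/(k-b)$. For $b=k$ it equals $[x^{-1}]\,Q'/Q=1$. The Leibniz rule now gives
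$$D_{k}F=F\sum_{a,b\geq0}r_{a,b}\,p_{a,b}=p_{k,k}F+\sum_{a\neq b}r_{a,b}\,p_{a,b}F.$$
In each degree in the $x_{i},y_{i}$, the last sum is finite and lies in $I\otimes R[q_{1}^{-1}]$. Hence $D_{k}\bar{F}=p_{k}\bar{F}$ in $B\otimes R[q_{1}^{-1}]$, which contains $B\otimes R$.
\end{proof}

\begin{lem}\label{indep}
For each $\nu=(\nu_{1},\ldots,\nu_{l})\vdash n$ there is a linear form $\phi_{\nu}$ on $B$ such that $\phi_{\nu}(\bar{F}_{\lambda})=\nu_{1}\cdots\nu_{l}\,\delta_{\lambda\nu}$ for all $\lambda\vdash n$. In particular, these $\bar{F}_{\lambda}$ are linearly independent.
\end{lem}

\begin{proof}
Replace the $n$ points $(x_{i},y_{i})$ by the $n$ points $(\zeta u_{j},\zeta^{-1}v_{j})$, where $1\leq j\leq l$ and $\zeta^{\nu_{j}}=1$. This defines a homomorphism
$$A\to\C[u_{1},v_{1},\ldots,u_{l},v_{l}]/(u_{j}^{\nu_{j}},v_{j}^{\nu_{j}}\mid1\leq j\leq l),\qquad p_{a,b}\mapsto\sum_{j}u_{j}^{a}v_{j}^{b}\sum_{\zeta^{\nu_{j}}=1}\zeta^{a-b}.$$
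Let $a\neq b$. If $\nu_{j}$ does not divide $a-b$, the inner sum is zero. If it does, then $\max(a,b)\geq\nu_{j}$ and $u_{j}^{a}v_{j}^{b}=0$. By Lemma \ref{gen}, the homomorphism factors through $B$. Let $\phi_{\nu}$ be this homomorphism followed by taking the coefficient of $\prod_{j}(u_{j}v_{j})^{\nu_{j}-1}$.

The image of $F$ is a product of one factor for each part $m=\nu_{j}$. The product of $-\zeta^{-1}$ over all $m$-th roots of unity is $-1$, so the product with the factor for one root $\zeta$ omitted is $\zeta$. Therefore
$$[u^{m-1}v^{m-1}]\prod_{\zeta^{m}=1}\left(\frac{Q(\zeta u)}{\zeta u}-\zeta^{-1}v\right)=[u^{m-1}]\sum_{\zeta^{m}=1}\frac{Q(\zeta u)}{u}=mq_{m}.$$
Multiplying over the parts of $\nu$, we get $\sum_{\lambda\vdash n}\phi_{\nu}(\bar{F}_{\lambda})q_{\lambda}=\nu_{1}\cdots\nu_{l}\,q_{\nu}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
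Define a linear map $\Theta:\cZ\to B$ by $\Theta(\chi_{\lambda})=\bar{F}_{\lambda}$. It preserves degrees, sends $1$ to $1$, and is injective by Lemma \ref{indep}. Its $R$-linear extension commutes with $D_{k}$ and sends $Z$ to $\bar{F}$. Lemmas \ref{cut} and \ref{ode} thus give
$$\Theta(c_{k}\cup Z)=\Theta(D_{k}Z)=D_{k}\bar{F}=p_{k}\,\Theta(Z).$$
Comparing coefficients of $q_{\lambda}$, we find $\Theta(c_{k}\cup z)=p_{k}\Theta(z)$ for all $z\in\cZ$ and $k\geq1$. Starting from $z=1$, we obtain
$$\Theta\bigl(P(c_{1},c_{2},\ldots)\bigr)=P(p_{1},p_{2},\ldots)$$
for every polynomial $P$, where the left side is evaluated with the product $\cup$. By Lemma \ref{gen}, the right side takes every value in $B$. So $\Theta$ is bijective, and its inverse $P(p_{1},p_{2},\ldots)\mapsto P(c_{1},c_{2},\ldots)$ is multiplicative. Hence $\cZ\cong B$ as graded algebras, and Theorem \ref{LSV} finishes the proof.
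\end{proof}

\begin{rem}
The polynomial $(-1)^{n-\ell(\lambda)}F_{\lambda}$ is the sum of the distinct monomials in the $\Sn$-orbit of $x_{1}^{\lambda_{1}-1}\cdots x_{l}^{\lambda_{l}-1}y_{l+1}\cdots y_{n}$, where $l=\ell(\lambda)$. So $\Theta^{-1}$ is exactly the isomorphism constructed in \cite{H}. Lemma \ref{indep} gives a closed formula for it:
$$\Theta^{-1}(g)=\sum_{\nu\vdash n}\frac{\phi_{\nu}(g)}{\prod_{j}\nu_{j}}\,\chi_{\nu}\qquad(g\in B).$$
For $n\geq2$ and $g=p_{1}^{n-1}$ this reads $c_{1}^{\cup(n-1)}=n^{n-2}\chi_{(n)}$, the classical count of factorizations of an $n$-cycle into $n-1$ transpositions.
\end{rem}

\end{document}
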